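# Small Circuits for Long Time Evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time evolution of a typical local Hamiltonian on $n$ qubits is conjectured to reach circuit complexity $2^{\Omega(n)}$ within time $2^{O(n)}$. Hardness assumptions are known to force such growth for suitable Hamiltonians. A matching converse has been available only at the polynomial scale, because the known reductions from unitaries to Boolean functions do not preserve exponents. We give two reductions that do. Both solve the unitary synthesis problem with an oracle that can be computed using $O(n)$ qubits, where the best previous bound was polynomial space. We conclude that some succinct local Hamiltonian has exponential complexity growth if, and only if, quantum linear space requires circuits of exponential size. We also determine the cost of fast-forwarding at every scale.

## 1 Introduction

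A local Hamiltonian $H$ on $n$ qubits has a short description. So does its evolution $e^{-iHt}$, even when $t$ is exponentially large. Whether the evolution has a short *implementation* is another matter. Brown and Susskind [7] conjectured that, for typical $H$, the size of the smallest circuit for $e^{-iHt}$ grows linearly with $t$ until it is exponential in $n$. Linear growth has been proved for the exact complexity of random circuits [12], where every step contributes new parameters. A time-independent Hamiltonian offers no such supply.

Aaronson and Susskind observed that hardness of PSPACE forces the complexity of suitable dynamics to grow [1, 23]. Atia and Aharonov [3] showed that a general method for fast-forwarding Hamiltonians would place PSPACE in BQP. For the complexity of *states* there is a converse [1, Proposition 7.1.1]. For the evolution operator, a converse runs into the unitary synthesis problem of Aaronson and Kuperberg [2], which asks whether every unitary can be implemented efficiently with a Boolean oracle. OpenAI recently showed that it can [17]. Answering a question of Kretschmer and Tang [15], He, Ou and Zhao [13] then placed the oracle in PSPACE whenever the entries of the unitary are computable in polynomial space. It follows that *superpolynomial* growth occurs if, and only if, PSPACE $\not\subseteq$ BQP/poly.

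The conjecture, however, concerns *exponential* growth, and these reductions lose the exponent. The oracle of [13] uses polynomial space. The construction of Berry, Rawat, Simon and Low [6] uses $O(n^2\log n)$ qubits, including its query registers, and evaluates its oracle in classical time $O(8^nn^3)$. A bound of $2^{\Omega(n)}$ for the unitary thus yields a bound of only $2^{m^\gamma}$, with $\gamma<1$, for a Boolean function of $m$ bits. Rosenthal's algorithm [21] needs only the columns of the unitary, but takes time about $2^{n/2}$. We therefore ask: *which Boolean lower bound, if any, is equivalent to exponential growth?*

We call a family of Hamiltonians *succinct* if it can be generated in linear space from $O(n)$ bits. This covers translation-invariant chains, and also lattice models whose couplings are drawn from a fixed finite set. Our answer is as follows.

> Some succinct family of local Hamiltonians reaches complexity $2^{\Omega(n)}$ within time $2^{O(n)}$ if, and only if, some promise problem in BQSPACE$(O(n))$ requires quantum circuits of size $2^{\Omega(n)}$.

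We do not prove that growth occurs, and we do not address its linear rate. The result identifies exactly what a proof of exponential growth must achieve. For example, a proof that covers all large $n$ would show that P = BPP. It also shows that no weaker hardness assumption can give exponential growth.

Our second question concerns a single circuit that receives $H$ and $t$ as classical input. Here we need no succinctness, and the answer is tight at every scale.

> For every size bound $s$, local Hamiltonians can be fast-forwarded in size $s(O(n))\cdot\mathrm{poly}(n)$ if, and only if, quantum space $O(n)$, on inputs of polynomial length, has circuits of size $s(O(n))\cdot\mathrm{poly}(n)$.

In one direction, we force the Hamiltonian to run a linear-space computation, using standard methods. The other direction is the main work. Our circuit stores none of the large matrices involved. When it needs a number, it asks a question that can be decided in linear space, and the assumed small circuits supply the answer. We give two such reductions. One runs in polynomial time (Theorem 7). The other runs in time $2^{\varepsilon n}$ and asks questions of length $O(n)$ (Theorem 11).

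Both use the dimension reduction of [17], as presented in [6, 13]. It feeds some outputs of a unitary back into its inputs, with random phases, and records indices in the Fourier modes of those phases. Our version is damped and needs no search for a preconditioner. We prove everything that we need about it.

## 2 Preliminaries

### 2.1 Circuits and Hamiltonians

Circuits consist of arbitrary two-qubit gates. They may use ancillas and discard qubits. A circuit *implements* $U$ with error $\eta$ if, on every input, possibly entangled with a reference system, its output is within trace distance $\eta$ of the ideal one. We write $\mathcal C(U)$ for the least size of an implementation with error $1/10$. All estimates are for sufficiently large $n$.

A circuit *block-encodes* a contraction $X$, possibly rectangular, if $X$ is the operator obtained by projecting the discarded qubits onto $|0\rangle$. Block-encodings combine under products, adjoints and convex combinations. A block-encoding of $\bigoplus_\lambda X_\lambda$ applies $X_\lambda$ under the control of a *label* register. A block-encoding of an operator within $\eta$ of a unitary $U$ implements $U$ with error $\sqrt{2\eta}$. Three uses of a block-encoding of $X$ or its inverse, with two reflections about its ancillas, block-encode

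$$f(X)=3X-4XX^\dagger X .$$

This is oblivious amplitude amplification [5]. If $V$ is unitary, then $f(V/2)=V$. The map $f$ is $15$-Lipschitz on contractions.

A *$k$-local Hamiltonian* on $n$ qubits is a sum of at most $n^k$ Hermitian terms, each of norm at most $1$ and acting on at most $k$ qubits. A family $(H_n)$, with $k$ fixed, is *succinct* if for every $c$ some machine, given $O(n)$ bits of advice, prints the terms of $H_n$ to precision $2^{-cn}$ in space $O(n)$.

### 2.2 Quantum Linear Space

A *linear-space problem* is a promise problem whose instances have length $m(n)$, for some polynomial $m(n)\ge n$, and which can be decided as follows. A deterministic machine with read-only input and $O(n)$ work space prints a circuit of Hadamard, $T$ and CNOT gates on $O(n)$ qubits. The circuit then gives the answer with error at most $1/10$. Allowing intermediate measurements does not change this notion [8]. The problems with $m(n)=O(n)$ form the class BQSPACE$(O(n))$.

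**Theorem 1 ([24, 8]).** *Given an $R\times R$ matrix $A$ with $\|A\|,\|A^{-1}\|\le R$, any entry of $A^{-1}$ can be estimated to within $1/R$, with bounded error, in quantum space $O(\log R)$.*

### 2.3 Tame Matrices

We consider families of matrices of dimension $2^{O(n)}$, indexed by strings $w$ of polynomial length. A family is *explicit* if its norms are $2^{O(n)}$ and, for every $c$, each entry can be computed from $w$ to within $2^{-cn}$ in deterministic space $O(n)$. It is *tame* if

$$X_w=B_wA_w^{-1}C_w,$$

where $A_w,B_w,C_w$ are explicit and $\|A_w^{-1}\|=2^{O(n)}$. Explicit families are tame. The next two lemmas are proved in Appendices A and B.

**Lemma 2.**

1. *Let $X_w$ be the value of a formula of depth $d$ with binary sum and product gates. Suppose that the value of every node has norm at most $c$, where $(2+c)^d=2^{O(n)}$. Suppose also that the type of a node can be computed from $w$ and its address in space $O(n)$, and that the leaves, indexed by $w$ and their addresses, form a tame family. Then $(X_w)$ is tame.*
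2. *Adjoints of tame matrices are tame. So are their inverses, if these have norm $2^{O(n)}$.*
3. *If the Hermitian matrices $H_w$ and the times $t_w$ are explicit, then there is a tame family of unitaries within $2^{-n}$ of $e^{-iH_wt_w}$.*

**Lemma 3.** *Fix $c$. Let $(Y_w)$ be a family of contractions of polynomial dimension. Suppose that the entries of $Y_w$ can be computed, to any given precision $2^{-O(n)}$, in polynomial time from $2^{-O(n)}$-approximations to polynomially many entries of tame matrices with indices of length $O(|w|+n)$.*

*Then there is a linear-space problem $\Pi$, with instances of length $O(|w|+n)$, that has the following property. Circuits of size $s$ for $\Pi$ yield a circuit of size $s\cdot\mathrm{poly}(n)$ that block-encodes $\bigoplus_wY_w$ to within $2^{-cn}$.*

## 3 Fast-Forwarding Implies Small Circuits for Linear Space

In this section we force a local Hamiltonian to solve a given linear-space problem, using Feynman's clock [9]. We first express the computation as the iteration of one small circuit. The proof is in Appendix C.

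**Lemma 4.** *For every linear-space problem there is a number $J=2^{O(n)}$ and a circuit $V_w$ on $O(n)$ qubits, whose gates act on at most three qubits, with the following properties.*

- *The circuit can be computed from the instance $w$ in polynomial time.*
- *For $J\le j\le4J$, after $j$ runs of $V_w$ on $|0\rangle$ and any initial part of the next run, a designated register holds the final state of the algorithm.*
- *We have $\langle0|V_w^j|0\rangle=0$ for $0<j\le50J$.*

*If $|w|=O(n)$, then $w$ may instead be supplied in a register, and the circuit can be printed from $n$ alone in space $O(n)$.*

Pad the circuit to $G=n^k$ gates $v_0,\dots,v_{G-1}$, of which the first $r=10^4$ are identities. Add a clock with $k$ digits, each stored in one-hot form on $n$ qubits, and put

$$W=\sum_{j\in\mathbb Z_G}|j+1\rangle\langle j|\otimes v_j,\qquad H=W+W^\dagger .$$

A term needs two qubits of each digit that changes and one qubit of each other digit. Hence $H$ is $(2k+3)$-local. The operator $W$ is unitary on the legal clock states.

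Let $\psi$ be the initial state with the clock at $0$, and let $t=GJ$. By Lemma 4, the states $W^j\psi$ with $-20t\le j\le20t+r$ are orthonormal. We start from

$$\varphi=r^{-1/2}\sum_{0\le j<r}(-i)^jW^j\psi ,$$

which is easy to prepare. The Taylor polynomial of degree $20t$ approximates $e^{-iHt}$ to within $2^{-t}$. Up to this error, we may therefore compute as if $W$ were the shift on $\ell^2(\mathbb Z)$.

Let $\hat x$ be the position operator there, and let $v=-i(W-W^\dagger)$. Then $e^{iHt}\hat xe^{-iHt}=\hat x+tv$ and $\|(v-2)\varphi\|\le\sqrt{8/r}$. It follows that

$$\|(\hat x-2t)e^{-iHt}\varphi\|\le r+t\sqrt{8/r}.$$

By Chebyshev's inequality, the position lies in $[t,3t]$ with probability at least $0.999$. At all these positions the designated register holds the final state. That register is thus within trace distance $0.04$ of the final state. Adding the errors of the algorithm and of an implementation of $e^{-iHt}$ gives less than $1/3$. We have proved the following.

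**Theorem 5.** *For every linear-space problem there are local Hamiltonians $H_w$ on $O(n)$ qubits, computable from $w$ in polynomial time, and a time $t=2^{O(n)}$, such that one use of any implementation of $e^{-iH_wt}$ with error $1/10$, together with polynomially many gates, decides $w$. For a problem in BQSPACE$(O(n))$, the Hamiltonians can be taken to be succinct and independent of $w$.*

## 4 Removing Coordinates by Feedback

In this section we describe the step that both reductions use. Let $\mathcal A$ be a unital C\*-algebra of operators on a Hilbert space. In Section 5 it is $\mathbb C$, and in Section 6 its elements stand for matrix blocks.

Let $U\in M_K(\mathcal A)$ be a contraction. Fix $0<\rho<1$ and integers $M\ge3$ and $1\le g<K$. Choose orthonormal systems $(a_j)_{0\le j<g}$ and $(b_j)_{0\le j<g}$ in $\mathbb C^K$, and let $P$ and $Q$ project onto their spans. For a *phase label* $(\omega,\zeta)$ with $\omega^M=\zeta^g=1$, put

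$$Z=\omega\sum_j\zeta^ja_jb_j^\dagger .$$

Then $ZZ^\dagger=P$ and $Z^\dagger Z=Q$. Define

$$F=Q^\perp U(I-\rho ZU)^{-1}P^\perp,\qquad S=P^\perp(I+U^\dagger Z^\dagger),\qquad T=(I+Z^\dagger U^\dagger)Q^\perp. \tag{1}$$

We view $F$ as a matrix of size $K-g$. It is the result of feeding $g$ outputs of $U$ back into $g$ inputs, which is a damped form of transduction in the sense of [4]. The maps $S$ and $T$ are an encoder and a decoder.

**Lemma 6.**

1. *For $x$ in the range of $P^\perp$ and $u=(I-\rho ZU)^{-1}x$, we have*
$$\|x\|^2-\|Fx\|^2=\|u\|^2-\|Uu\|^2+(1-\rho^2)\|QUu\|^2 .$$
*In particular, $F$ is a contraction. This holds for any partial isometry $Z$ with $ZZ^\dagger=P$ and $Z^\dagger Z=Q$.*

2. *The map $\mathbf Sx=(Mg)^{-1/2}\sum_{\omega,\zeta}|\omega,\zeta\rangle\otimes Sx$ is a contraction of the form*
$$\mathbf Sx=e\otimes P^\perp x+\sum_je_j\otimes(P^\perp U^\dagger b_j)\,a_j^\dagger x ,$$
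*where $e,e_0,\dots,e_{g-1}$ are distinct Fourier basis vectors. The map $\mathbf T^\dagger$ built from $T^\dagger$ has the same form, with columns $Q^\perp Ua_j$. The average of $TFS$ over the phase labels is $\mathbf T(\bigoplus F)\mathbf S$.*

3. *Choose the two systems at random and, independently, a uniform phase label. Suppose that $\mathbb E\,ZUPU^\dagger Z^\dagger$ and $\mathbb E\,Z^\dagger U^\dagger QUZ$ have norm at most $\delta$. Suppose that $I-U^\dagger U$ and $I-UU^\dagger$ have norm at most $d$. Then*
$$\|\mathbb E\,TFS-U\|\le3(\delta+d+1-\rho)+\frac{4\rho^M}{1-\rho}.$$

*Proof.* The decomposition $u=x+\rho ZUu$ is orthogonal, so $\|u\|^2=\|x\|^2+\rho^2\|QUu\|^2$. Also $\|Uu\|^2=\|Fx\|^2+\|QUu\|^2$. Subtracting gives the first part. The second part follows by expanding $Z^\dagger$, since the functions $1$ and $\bar\omega\bar\zeta^{\,j}$ are distinct characters.

For the third part, expand $F=\sum_{k\ge0}\rho^kQ^\perp U(ZU)^kP^\perp$ and average $TFS$ over $\omega$. The terms with $k\ge M$ contribute at most $4\rho^M/(1-\rho)$. Among the others, only those of total degree zero in $\omega$ survive. Put

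$$\alpha=ZUP^\perp U^\dagger Z^\dagger,\qquad\beta=Z^\dagger U^\dagger Q^\perp UZ .$$

The surviving terms are

$$Q^\perp UP^\perp+\rho\,Q^\perp U\alpha+\rho\,\beta UP^\perp+\rho^2\beta U\alpha=(I-\Delta')\,U\,(I-\Delta),$$

where $\Delta=P-\rho\alpha$ and $\Delta'=Q-\rho\beta$. Both of these lie between $0$ and $I$. Moreover,

$$\Delta=(1-\rho)P+\rho Z(I-UU^\dagger+UPU^\dagger)Z^\dagger ,$$

so $\|\mathbb E\Delta\|\le\delta+d+1-\rho$. The same bound holds for $\Delta'$. By the Cauchy–Schwarz inequality and $\Delta^2\le\Delta$, it also holds for $\|\mathbb E\,\Delta'U\Delta\|$. These are the three error terms. ∎

## 5 Small Circuits for Linear Space Imply Fast-Forwarding

Let $U=U_w$ belong to a tame family of unitaries of dimension $N=2^n$. We iterate the step of Section 4, with $\mathcal A=\mathbb C$, until the dimension is polynomial. Let $L\ge2$ be a polynomial in $n$, and put $\rho=1-N^{-8}$ and $M=N^9$.

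We start with $K=N$. While $K\ge L$, we take $g$ to be the largest power of two that is at most $K/L$, and pass to dimension $K-g$. There are $h\le2Ln$ levels.

The label of a level is a uniformly random tuple $(a,b,\omega,\zeta)$ with $a,b\in\mathbb Z_K$. The vectors $a_j$ and $b_j$ are the standard basis vectors numbered $a+j$ and $b+j$. We number the remaining inputs and outputs cyclically from $a+g$ and $b+g$. For a sequence $\lambda$ of labels, let $U_\lambda$ be the contraction obtained by applying (1) repeatedly. Let $S_\lambda$ and $T_\lambda$ be the corresponding products of encoders and decoders.

We first show that the matrices $U_\lambda$ are tame. Computing each one from its predecessor would cost too much space. Instead, we close all the loops at once. Write the feedback maps of all the levels in the original coordinates. Their sum $\mathcal Z$ is a partial permutation matrix with phases. With $\mathcal P=\mathcal Z\mathcal Z^\dagger$ and $\mathcal Q=\mathcal Z^\dagger\mathcal Z$, we have, up to the numbering of coordinates,

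$$U_\lambda=\mathcal Q^\perp U(I-\rho\mathcal ZU)^{-1}\mathcal P^\perp. \tag{2}$$

To see this by induction, add one more loop $Z$. Let $u=x+\rho(\mathcal Z+Z)Uu$ and $x'=x+\rho ZUu$. Then $u=x'+\rho\mathcal ZUu$, so $U_\lambda x'=\mathcal Q^\perp Uu$. Hence $x'=x+\rho ZU_\lambda x'$, which is the equation that defines the next level.

The matrix $\mathcal Z$ and the renumberings are explicit, with $\lambda$ as part of the index, because a coordinate can be traced through the levels by arithmetic on $O(n)$ bits. The inverse in (2) has norm at most $N^8$. By Lemma 2, the family $(U_\lambda)$ is tame.

Next, we build a circuit that block-encodes

$$\Phi_h,\qquad\text{where}\qquad\Phi_i=\mathbb E_{|\lambda|=i}\,T_\lambda U_\lambda S_\lambda .$$

It applies the $h$ encoders, then the last matrices $U_\lambda$, and then the $h$ decoders. The last matrices have dimension less than $L$, so Lemma 3 applies to them.

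By Lemma 6(2), an encoder works as follows. It prepares a uniform superposition over $a$ and $b$. If the data index is $a+j$ with $0\le j<g$, it moves $j$ to the phase register, sets a flag there, and prepares the $j$th column. Otherwise, it just renumbers the index. It then applies Fourier transforms to the phase register. A decoder is the adjoint of a circuit of the same kind.

We prepare a column $y$ bit by bit [10]. Pad it to length $N$. For a prefix $p$ of an $n$-bit index, put

$$\sigma_p=\Big(\sum_{j\text{ extends }p}\big(|y_j|^2+N^{-3}\big)\Big)^{1/2}.$$

Then $y/\sqrt{1+N^{-2}}$ is a product of $n+2$ controlled contractions: the scalar $\sigma_\emptyset/\sqrt{1+N^{-2}}$, the unit vectors $(\sigma_{p0},\sigma_{p1})/\sigma_p$, and the scalars $y_j/\sigma_j$. The numbers $y_j$ and $\sigma_p^2$ are tame, and $\sigma_p^2\ge N^{-3}$. So Lemma 3 applies to every factor. Combining these finitely many kinds of question into one problem $\Pi$, we block-encode $\Phi_h$ with exponentially small error.

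It remains to compare $\Phi_h$ with $\Phi_0=U$. We need three estimates.

*The parameter $\delta$.* Consider one level, with current matrix $X$. Averaging $ZXPX^\dagger Z^\dagger$ over $\zeta$ and $b$ gives

$$P\,\mathrm{tr}(XPX^\dagger)/K\le(g/K)P .$$

Also $\mathbb E\,P=(g/K)I$. The other condition of Lemma 6(3) is symmetric, so we may take $\delta=1/L^2$.

*The loss of unitarity.* Put $d_\lambda=\|I-U_\lambda^\dagger U_\lambda\|=\|I-U_\lambda U_\lambda^\dagger\|$ and $Y=\mathcal ZU$. By (2) and Lemma 6(1),

$$d_\lambda\le(1-\rho^2)\Big\|\sum_{k\ge0}\rho^kY^{k+1}\mathcal P^\perp\Big\|_F^2 ,$$

where $\|\cdot\|_F$ is the Frobenius norm. Since $YY^\dagger=\mathcal P$, the following sum telescopes, as in the quantum version of Kac's recurrence lemma [11]:

$$\sum_{k\ge1}\|Y^k\mathcal P^\perp\|_F^2=\sum_{k\ge1}\big(\|Y^k\|_F^2-\|Y^{k+1}\|_F^2\big)\le N .$$

Multiplying every $\omega$ by a common $M$th root of unity preserves the distribution of $\lambda$, and it multiplies $Y$ by that root. So the terms with $k<M$ in the bound on $d_\lambda$ are orthogonal on average. The other terms have total Frobenius norm at most $\sqrt N\rho^M/(1-\rho)\le\sqrt N$. Hence

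$$\mathbb E\,d_\lambda\le2(1-\rho)\cdot4N=8N^{-7}.$$

*The weight of a label.* At one level we have $\|Sx\|^2\le\|x\|^2+\xi$, where $\xi=2\,\mathrm{Re}\langle P^\perp x,X^\dagger Z^\dagger x\rangle$. This term has mean zero over $\omega$, and $|\xi|\le2\|x\|\|Px\|$. Therefore

$$\mathbb E\|Sx\|^4\le(1+4g/K)\|x\|^4 .$$

The ratios $g/K$ sum to at most $\ln N$. So, for a unit vector $x$, we have $\mathbb E\|S_\lambda x\|^4\le N^4$. Lemma 6(2) also gives $\mathbb E\|S_\lambda x\|^2\le1$. The same bounds hold for $T_\lambda^\dagger$.

By Lemma 6(3), we can write $\Phi_{i+1}-\Phi_i=\mathbb E\,T_\lambda E_\lambda S_\lambda$ with $\|E_\lambda\|\le3/L^2+3d_\lambda+O(N^{-8})$. Testing against unit vectors and applying Hölder's inequality gives

$$\|\Phi_{i+1}-\Phi_i\|\le\frac3{L^2}+O(N^{-8})+3N^2(\mathbb E\,d_\lambda^2)^{1/2}=\frac3{L^2}+O(N^{-1}),$$

where we used $d_\lambda\le1$. Thus $\|\Phi_h-U\|\le6n/L+2^{-\Omega(n)}$. Choosing $L$ large enough gives our first reduction.

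**Theorem 7.** *Let $(U_w)$ be a tame family of $n$-qubit unitaries, and let $\eta\ge1/\mathrm{poly}(n)$. There is a linear-space problem $\Pi$ such that circuits of size $s$ for $\Pi$ yield a circuit of size $s\cdot\mathrm{poly}(n)$ that, given $w$, implements $U_w$ with error $\eta$.*

We apply this with $w$ a description of a Hamiltonian and a time, using Lemma 2(3). Theorem 5 gives the converse, since rounding its Hamiltonians to $O(n)$ bits has a negligible effect. This proves the main result of the section.

**Theorem 8.** *For every nondecreasing function $s\ge1$, the following are equivalent.*

1. *For all $k$ and $c$, there are circuits of size $s(O(n))\cdot\mathrm{poly}(n)$ that, given a $k$-local Hamiltonian $H$ and a time $t\le2^{cn}$, with all numbers written to $cn$ binary places, implement $e^{-iHt}$ with error $1/10$.*
2. *Every linear-space problem has circuits of size $s(O(n))\cdot\mathrm{poly}(n)$.*

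In particular, exponential growth for *any* family of local Hamiltonians, succinct or not, gives a linear-space problem that needs size $2^{\Omega(n)}$.

## 6 Exponential Growth Implies Exponential Lower Bounds

The questions asked in Section 5 are long, because each level contributes a label of $\Theta(n)$ bits. To reach BQSPACE$(O(n))$ we need questions of length $O(n)$. We obtain them by treating the target as a $2^\kappa\times2^\kappa$ matrix of blocks, where $\kappa$ is a large constant.

This raises two difficulties. The recursion will branch, so each stage must be exact. The subproblems must also remain tame through linearly many stages. We meet both by making the subproblems polynomials in the blocks.

Let $L$ be the least power of two that is at least $64\kappa$. A *call* over $\mathcal A$ is a finite direct sum of contractions in $M_L(\mathcal A)$. A *word* of length $q$ is a product

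$$\alpha_qD_q\alpha_{q-1}\cdots\alpha_1D_1\alpha_0 ,$$

in which the $D_i$ are calls and the $\alpha_i$ are rectangular scalar contractions. Let $\mathcal W_q$ be the norm closure of the words of length $q$. These sets increase with $q$, and $\mathcal W_p\mathcal W_q\subseteq\mathcal W_{p+q}$. They are closed under adjoints and direct sums, and hence under convex combinations of matrices of the same shape.

Factorizations of this kind define Pisier's length [19], which is tied to Kadison's similarity problem, recently solved in [18]. We need only a weak bound on the length, and we prove it directly. We use the Russo–Dye theorem [22]: the unit ball of a unital C\*-algebra is the closed convex hull of its unitaries.

**Lemma 9.** *Let $q=4L\kappa^2+1$. Every element of $M_{2^\kappa}(\mathcal A)$ of norm at most $3/4$ lies in $\mathcal W_q$.*

*Proof.* We first show that a contraction $y$ with one column and $2^k$ rows lies in $\mathcal W_k$. This is clear for $k=1$. Otherwise, split $y$ into halves $y_0$ and $y_1$. For $\theta>0$, put $r_i=(y_i^\dagger y_i+\theta)^{1/2}$. Then

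$$y=(y_0r_0^{-1}\oplus y_1r_1^{-1})\begin{pmatrix}r_0\\r_1\end{pmatrix}.$$

The first factor lies in $\mathcal W_{k-1}$, and the second has norm at most $\sqrt{1+2\theta}$. Now let $\theta\to0$. By Lemma 6(2), it follows that $\mathbf S$ and $\mathbf T$ lie in $\mathcal W_\kappa$ whenever $K\le2^\kappa$.

Let $L<K\le2^\kappa$ and $g=\lfloor K/L\rfloor$, and let $U\in M_K(\mathcal A)$ be unitary. Choose the systems $(a_j)$ and $(b_j)$ independently from Haar measure. Let $\tau:M_K(\mathcal A)\to\mathcal A$ be the normalized partial trace. The map $\Theta(Y)=\tau(U(Y\otimes1)U^\dagger)$ is unital and completely positive. Averaging first over $\zeta$ and $(b_j)$ gives

$$\mathbb E\,ZUPU^\dagger Z^\dagger=\mathbb E\,P\otimes\Theta(P)=(\mathrm{id}\otimes\Theta)(\mathbb E\,P\otimes P).$$

The operator $\mathbb E\,P\otimes P$ has eigenvalues $g(g\pm1)/(K(K\pm1))$, which are at most $2/L^2$. The other condition of Lemma 6(3) is symmetric. We may therefore take $\delta=2/L^2$ and $d=0$.

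Suppose that every contraction of size $K-g$ has distance at most $\epsilon$ from $\mathcal W_p$. Then $\mathbf T(\bigoplus F)\mathbf S$ has distance at most $\epsilon$ from $\mathcal W_{p+2\kappa}$. By convexity, so does its Haar average. Letting $M\to\infty$ and then $\rho\to1$, we find that $U$ has distance at most $\epsilon+6/L^2$ from $\mathcal W_{p+2\kappa}$. By the Russo–Dye theorem, the same holds for every contraction of size $K$.

At most $2L\kappa$ such steps lead from size $2^\kappa$ to size at most $L$, where one call suffices. So every contraction $X$ of size $2^\kappa$ has distance at most $12\kappa/L<1/4$ from $\mathcal W_q$. Write $X=Y_0+X_1/4$, where $Y_0\in\mathcal W_q$ and $X_1$ is a contraction, and repeat with $X_1$. This gives $\frac34X=\frac34\sum_i4^{-i}Y_i\in\mathcal W_q$. ∎

We now turn this into one finite, exact gadget that works for blocks of every size. A *polynomial* will mean a noncommutative polynomial, with coefficients in $\mathbb Q(i)$, in the blocks of a $2^\kappa\times2^\kappa$ block matrix and their adjoints.

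**Lemma 10.** *There is a finite family $(p_\lambda)$ of $L\times L$ matrices of polynomials such that the following hold for every $X$ on at least $\kappa$ qubits with $\|X\|\le1/2$.*

1. *We have $\|p_\lambda(X)\|\le1/2$ for all $\lambda$.*
2. *A fixed circuit block-encodes $X$ exactly, using at most $3q+1$ controlled applications of any block-encoding of $\bigoplus_\lambda p_\lambda(X)$ or its inverse. Apart from $2q$ reflections about the ancillas of that block-encoding, it uses constantly many further gates.*
3. *An error $\theta$ in the given block-encoding causes an error of at most $(15q+1)\theta$ in the result.*

*Proof.* Let $x$ be the direct sum of all such matrices $X$, and let $\mathcal A$ be the unital C\*-algebra generated by the blocks of $x$. Polynomials are dense in $\mathcal A$. Evaluation at any $X$ is a $*$-homomorphism, so it preserves identities and does not increase norms.

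By Lemma 9, a word of length $q$ approximates $\frac43x$ as closely as we wish. By the Russo–Dye theorem, we may assume that its calls are direct sums of unitaries, absorbing the convex weights into the scalar factors. Each such unitary $V$ equals $f(V/2)$.

Approximate $V/2$ by a matrix $p_\lambda$ of polynomials of norm at most $1/2$, and replace $V$ by $f(p_\lambda)$. Approximate the scalar factors by contractions over $\mathbb Q(i)$. We obtain a matrix $Y$ of polynomials for which the remainder $E=4x-3Y$ has norm at most $2^{-\kappa-1}$.

The remainder is itself a word of length one:

$$E=\Big(2^{-\kappa/2}\sum_{i,j}|i\rangle\langle i,j|\Big)\Big(\bigoplus_{i,j}2^\kappa E_{ij}\Big)\Big(2^{-\kappa/2}\sum_{i,j}|i,j\rangle\langle j|\Big).$$

Add the polynomials $2^\kappa E_{ij}$, padded with zeros, to the family $(p_\lambda)$. They have norm at most $1/2$.

The circuit implements the identity $x=\frac34Y+\frac14E$. It uses three applications for each call of $Y$, and one for $E$. The scalar factors act on constantly many qubits. The error bound follows from the Lipschitz constant of $f$. ∎

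Let $U=U_w$ belong to a tame family with $|w|=O(n)$. Define

$$X_\emptyset=U/2,\qquad X_{\lambda_1\dots\lambda_i}=p_{\lambda_i}(X_{\lambda_1\dots\lambda_{i-1}}),$$

and stop when fewer than $\kappa$ qubits remain. Each stage removes $\kappa-\log_2L$ qubits and adds a label of constant length. So there are at most $n/(\kappa-\log_2L)$ stages, and a full label has $O(n)$ bits.

The final matrices are tame. Indeed, each $X_{\lambda_1\dots\lambda_i}$, and its adjoint, is given by a formula of constant size. Its leaves are the preceding matrix, the adjoint of that matrix, and explicit matrices that select blocks and supply coefficients. Unfolding these formulas gives depth $O(n)$. By Lemma 10(1), the norms of all nodes are bounded by a constant. The type of a node is found by scanning its address. Hence Lemma 2(1) applies.

Lemma 3 now block-encodes the final matrices to any precision $2^{-O(n)}$, using a problem whose instances have length $O(n)$. We apply Lemma 10 back through the stages, treating earlier labels as controls. This block-encodes $U/2$, and one application of $f$ gives $U$.

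The error grows by a factor of $2^{O(n)}$, which the initial precision absorbs. Each stage multiplies the size by $O(q)=O(\kappa^3)$, with an absolute implied constant, and adds a constant depending on $\kappa$. The total factor is $2^{O(n\log\kappa/\kappa)}$. Taking $\kappa$ large gives our second reduction.

**Theorem 11.** *Let $(U_w)$ be a tame family of $n$-qubit unitaries with $|w|=O(n)$, and let $\varepsilon>0$. There is a problem $\Pi\in$ BQSPACE$(O(n))$ such that circuits of size $s$ for $\Pi$ yield a circuit of size $2^{\varepsilon n}s\cdot\mathrm{poly}(n)$ that, given $w$, implements $U_w$ with error $2^{-n}$.*

The instances of $\Pi$ have length $Cn$, where $C$ depends on $\varepsilon$. Our proof gives no explicit bound on $C$, and none is needed for the main result.

**Theorem 12.** *The following are equivalent.*

1. *There are a succinct family $(H_n)$ of local Hamiltonians, times $t_n=2^{O(n)}$, and $\delta>0$, such that $\mathcal C(e^{-iH_nt_n})\ge2^{\delta n}$ for infinitely many $n$.*
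2. *There are a promise problem in BQSPACE$(O(n))$ and $\delta'>0$ such that the problem requires quantum circuits of size $2^{\delta'm}$ for infinitely many instance lengths $m$.*

*If the bound in (1) holds for all large $n$, then P = BPP.*

*Proof.* The implication from (2) to (1) is Theorem 5, since its Hamiltonians have $O(m)$ qubits.

Assume (1). Round $H_n$ and $t_n$ finely enough to change the evolution by at most $2^{-n}$. The advice and the rounded time form a string $w$ of length $O(n)$. By Lemma 2(3), the evolution is within $2^{1-n}$ of a member of a tame family of unitaries. Apply Theorem 11 with $\varepsilon=\delta/2$. For every large $n$ at which the bound in (1) holds, the problem $\Pi$ requires size $2^{\delta n/3}$ on instances of length $Cn$. This gives (2).

Finally, the algorithm for $\Pi$ can be simulated deterministically in time $2^{O(n)}$. Define a language by running this simulation on the first $C\lfloor m/C\rfloor$ bits of an input of length $m$. The language lies in E. If the bound in (1) holds for all large $n$, then the language requires classical circuits of size $2^{\Omega(m)}$ for all large $m$. By the theorem of Impagliazzo and Wigderson [14], this implies P = BPP. ∎

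## A Proof of Lemma 2

For the first part, we use the series-parallel construction of Valiant [20] and keep track of norms. Let $X_i=B_iA_i^{-1}C_i$ for $i=1,2$. We represent the sum $X_1+X_2$ by

$$A=A_1\oplus A_2,\qquad B=\begin{pmatrix}B_1&B_2\end{pmatrix},\qquad C=\begin{pmatrix}C_1\\C_2\end{pmatrix},$$

and the product $X_1X_2$ by

$$A=\begin{pmatrix}A_1&-C_1B_2\\0&A_2\end{pmatrix},\qquad B=\begin{pmatrix}B_1&0\end{pmatrix},\qquad C=\begin{pmatrix}0\\C_2\end{pmatrix}.$$

For the product, the upper right block of $A^{-1}$ is $(A_1^{-1}C_1)(B_2A_2^{-1})$. Hence

$$BA^{-1}=\begin{pmatrix}B_1A_1^{-1}&X_1B_2A_2^{-1}\end{pmatrix},\qquad A^{-1}C=\begin{pmatrix}A_1^{-1}C_1X_2\\A_2^{-1}C_2\end{pmatrix}.$$

Let $\mu$ bound the norms of $B$, $C$, $BA^{-1}$ and $A^{-1}C$, and let $\nu$ bound those of $A$ and $A^{-1}$. One gate multiplies $\mu$ by at most $2+c$, and increases $\nu$ by at most $\mu^2$. Both are therefore $2^{O(n)}$ at the root, as is the dimension.

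At the root, the blocks are indexed by leaves. Call a path *left* if it takes the left child at every product gate, and define *right* paths similarly.

- The block of $B$ at a leaf $u$ is $B_u$ if the path from the root to $u$ is left, and is zero otherwise. The same holds for $C$, with right paths.
- The diagonal blocks of $A$ are the matrices $A_u$.
- The block of $A$ at $(u,v)$ is $-C_uB_v$ if there is a product gate whose left child has a right path to $u$ and whose right child has a left path to $v$. All other blocks are zero.

These conditions can be tested in space $O(n)$, so the three matrices are explicit.

For the second part, we have $X^\dagger=C^\dagger(A^\dagger)^{-1}B^\dagger$. The inverse of $\begin{pmatrix}A&C\\B&0\end{pmatrix}$ has lower right block $-X^{-1}$. Its other blocks are sums of boundedly many products of $A^{-1}$, $B$, $C$ and $X^{-1}$, so its norm is $2^{O(n)}$.

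For the third part, put $G_\pm=I\pm itH/(2r)$. The unitary $(G_+^{-1}G_-)^r$ is within $\|tH\|^3/(12r^2)$ of $e^{-iHt}$, so some $r=2^{O(n)}$ suffices. Let $A$ have $r$ diagonal blocks $G_+$ and subdiagonal blocks $-G_-$. The nonzero blocks of $A^{-1}$ are the contractions $(G_+^{-1}G_-)^jG_+^{-1}$, so $\|A^{-1}\|\le r$. Our unitary is the lower left block of $A^{-1}$, multiplied by $G_-$. ∎

## B Proof of Lemma 3

A tame matrix $BA^{-1}C$ is the upper right block of the inverse of

$$\begin{pmatrix}I&-B&0\\0&A&-C\\0&0&I\end{pmatrix}.$$

We round this matrix to $O(n)$ bits and generate its entries on demand. By Theorem 1, we can then estimate any entry of $BA^{-1}C$, to any fixed precision $\eta=2^{-O(n)}$, in quantum space $O(n)$.

An instance of $\Pi$ names the real or imaginary part $x$ of such an entry, together with a multiple $\theta$ of $\eta$. The answer is yes if $x\ge\theta+\eta$, and no if $x\le\theta$. Amplify the given circuit for $\Pi$ so that its error is exponentially small. Except with that error, a positive answer implies $x>\theta$ and a negative answer implies $x<\theta+\eta$, even outside the promise. Binary search therefore finds $x$ to within $2\eta$.

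Run these searches coherently, using $w$ only as a control. From the results, compute an approximation to $Y_w$, and scale it down slightly so that it is a contraction. Compute a gate sequence that block-encodes this approximation to exponential precision. Since the dimension is polynomial, this takes polynomial time. Apply the gates under the control of their description, and then undo the computation.

For each $w$, the encoded block is the expectation of the block produced by the chosen gate sequence. It is therefore within $2^{-cn}$ of $Y_w$, once the precision and the failure probability are small enough. ∎

## C Proof of Lemma 4

The $j$th gate of the algorithm can be computed from $w$ and $j$ in space $O(n)$. We take it to be the identity once the algorithm has finished. By [16], a deterministic computation can be simulated reversibly, preserving its input, with a constant factor increase in space.

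A reversible controller with $O(n)$ bits can therefore repeat the following loop: compute gate $j$, apply it to the designated register, uncompute it, and increment $j$. All the gates of the algorithm have been applied after some number $J=2^{O(n)}$ of controller steps. We give $j$ enough bits that it does not wrap around within $5J$ steps.

One run of $V_w$ performs one controller step. First, for each possible gate, it computes a flag saying whether that gate is due, applies the gate under the control of the flag, and uncomputes the flag. Then it computes the successor configuration in a second register, erases the old configuration using the predecessor function, and swaps the two registers. This takes polynomially many gates and $O(n)$ ancillas. Once the algorithm has finished, the designated register is never changed again.

The scanned input bit is obtained by comparing the head position with each possible position. The bits of $w$ either determine which of these gates are present, or control them from an input register. In the latter case the circuit depends only on $n$, and can be printed in space $O(n)$.

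Finally, $V_w$ increments a separate counter, with its own ancillas, modulo a power of two greater than $50J$. This gives the required orthogonality. ∎
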